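\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\A{\mathcal A}
\def\B{\mathcal B}
\def\M{\mathcal M}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\dist{\operatorname{dist}}
\def\Id{\mathrm{Id}}
\def\e{\epsilon}
\def\la{\lambda}
\def\Df{\mathrm{Diff}}
\def\Ws{W^s_{loc}}
\def\Wu{W^u_{loc}}

\begin{document}

\title[Sharp bunching for periodic data conjugacy]
{Sharp bunching for periodic data conjugacy\\ of diffeomorphism cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two H\"older cocycles of diffeomorphisms over a hyperbolic system whose periodic data are conjugate by maps that are H\"older continuous at one point in $C^0$ topology. We construct a $C^r$ conjugacy under a bunching condition that involves only the first derivatives of one of the cocycles. Away from a single periodic orbit, the contraction rate of the base enters this condition with twice the usual exponent. Examples show that the exponents cannot be improved.
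\end{abstract}

\maketitle

\section{Introduction and statements of the results}

This paper concerns the passage from periodic data to global conjugacy for cocycles of diffeomorphisms. We strengthen a recent theorem of Sadovskaya \cite{S26} and determine how much bunching such a theorem requires.

Throughout, $\M$ is a closed connected Riemannian manifold and $(X,f)$ is a {\em hyperbolic system}: a transitive Anosov diffeomorphism, a mixing locally maximal hyperbolic set, or a mixing subshift of finite type. The number $0<\la<1$ bounds the contraction of stable sets by $f$ and of unstable sets by $f^{-1}$. A map $x\mapsto \A_x$ from $X$ to $\Df^q(\M)$ generates the {\em cocycle}
$$
\A^0_x=\Id,\qquad \A^n_x=\A_{f^{n-1}x}\circ\dots\circ\A_x,\qquad \A_x^{-n}=(\A^n_{f^{-n}x})^{-1},\qquad n\in\N.
$$
We call $\Psi$ a {\em conjugacy} between $\A$ and $\B$ if $\A_x=\Psi_{fx}\circ\B_x\circ\Psi_x^{-1}$ for all $x$. The cocycles have {\em conjugate periodic data} if to each periodic point $p$ one can assign a homeomorphism $\Phi_p$ of $\M$ with
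\begin{equation}\label{per}
\A^n_p=\Phi_p\circ\B^n_p\circ\Phi_p^{-1}\quad\text{whenever } f^np=p.
\end{equation}

The problem of recovering $\Psi$ from \eqref{per} goes back to Liv\v{s}ic \cite{Liv}. For $\B=\Id$ it was solved by Kalinin \cite{K11} for matrices, and by Kocsard and Potrie \cite{KP} and Avila, Kocsard, and Liu \cite{AKL} for diffeomorphisms. Pairs of non-commutative cocycles were treated by Parry \cite{Pa} and Schmidt \cite{Sch}, and pairs of fiber bunched linear cocycles by Backes \cite{Ba} and Sadovskaya \cite{S15}. Some continuity of $\Phi_p$ is needed in general \cite{S13}. In the linear case it is enough to assume bunching for one of the cocycles \cite{S17}; see \cite{KS26} for further results.

For pairs of diffeomorphism cocycles, Backes and Kocsard \cite{BK} considered equal periodic data, with $q$ an integer and both cocycles $(2q-1)$-dominated. Conjugate periodic data were considered in \cite[Theorem 1.1]{S26}. There $k<r<q<k+1$ with $k\in\N$, the cocycles are $\beta$-H\"older, $\Phi_p$ is $\beta$-H\"older in $C^0$ at a periodic point $p_0$, and $\Phi_{p_0}\in\Df^q(\M)$. The bunching assumption is that the $C^r$ norms of the iterates of {\em both} cocycles and of their inverses are at most $Ks^n$, where
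\begin{equation}\label{old}
s^{2(r+1)}\la^{\beta(q-r)}<1.
\end{equation}
The conclusion is a H\"older conjugacy with values in $\Df^t(\M)$ for $t<r$.

\vskip.1cm
We measure growth by first derivatives only. For a diffeomorphism $g$ let $L(g)=\max\{\|Dg\|,\|Dg^{-1}\|\}\ge1$, with the supremum norms. For a cocycle $\B$ and a given periodic point $p_0$ we set
$$
\sigma(\B)=\lim_{n\to\infty}\,\max_{x\in X}L(\B^n_x)^{1/n}\quad\text{and}\quad
\sigma_0(\B)=\lim_{n\to\infty}L(\B^n_{p_0})^{1/n}.
$$
Then $1\le\sigma_0(\B)\le\sigma(\B)$. The uniform distance between maps is denoted by $d_0$, and $d_{C^0}(g,h)=d_0(g,h)+d_0(g^{-1},h^{-1})$.

\begin{theorem}\label{main}
Let $1<r<q$ with $r\notin\N$, and let $\theta=\min\{1,q-r\}$. Let $\A$ and $\B$ be $\beta$-H\"older $\Df^q(\M)$-valued cocycles over $(X,f)$ satisfying \eqref{per}. Suppose that for some periodic point $p_0$ and some $c,\alpha>0$ we have $\Phi_{p_0}\in\Df^r(\M)$ and
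\begin{equation}\label{hol}
d_0(\Phi_p,\Phi_{p_0})\le c\,\dist(p,p_0)^\alpha\quad\text{for all periodic $p$ near $p_0$.}
\end{equation}
Suppose also that $\sigma=\sigma(\B)$ and $\sigma_0=\sigma_0(\B)$ satisfy
$$
\text{\bf (a)}\;\;\sigma_0\la^\alpha<1,\qquad
\text{\bf (b)}\;\;\sigma_0^{r+1}\la^{\beta\theta}<1,\qquad
\text{\bf (c)}\;\;\sigma^{r+1}\la^{2\beta\theta}<1.
$$
Then there is a unique conjugacy $\Psi$ between $\A$ and $\B$ with $\Psi_{p_0}=\Phi_{p_0}$ that is bounded in $\Df^r(\M)$ and $\beta$-H\"older with respect to $d_{C^0}$. It is H\"older continuous as a map to $\Df^t(\M)$ for each $1\le t<r$.

If the sequence $L(\B^n_{p_0})$ is bounded, then \eqref{hol} and {\em (a)} can be replaced by $d_0(\Phi_p,\Phi_{p_0})\to0$ as $p\to p_0$.
\end{theorem}

Condition \eqref{old} implies (a), (b), and (c) with $\alpha=\beta$, so this theorem contains \cite[Theorem 1.1]{S26}. It goes further in several ways.

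First, no growth assumption is made on $\A$. The growth of $\A$ cannot be read off from its Lyapunov exponents at periodic orbits, as an example of Hurtado \cite{Hu} shows. We recover it from homoclinic orbits instead. In particular, if $\sigma(\B)=1$ and $\Phi_{p_0}\in\Df^q(\M)$, then the theorem applies to any $\A$ satisfying \eqref{per} and \eqref{hol}, with any $\alpha$, and $\Psi_x$ is $C^r$ for all $r<q$. For $\B=\Id$ this gives the theorem of \cite{AKL}, up to an arbitrarily small loss of regularity.

Second, the logarithm of the growth rate may be four times as large as in \eqref{old}, and twice as large over $p_0$. The usual construction of $C^r$ holonomies along all leaves calls for $\sigma^{r+1}\la^{\beta\theta}<1$. Thus (c) reaches beyond the range of that construction.

Third, $\alpha$ may be smaller than $\beta$, and $\Psi_x$ is as regular as $\Phi_{p_0}$ is assumed to be. Since (b) implies (a) for $\alpha=\beta$, under (b) and (c) the assumptions on the periodic data are also necessary for the conclusion.

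\vskip.1cm
The next theorem shows that none of the three inequalities can be relaxed by changing an exponent.

\begin{theorem}\label{sharp}
Let $r,q,\theta$ be as above, and let $0<\la<1$, $0<\beta\le1$, and $\sigma>1$. In each case below there are a full shift with rate $\la$, a manifold $\M$, and $\beta$-H\"older $\Df^q(\M)$-valued cocycles $\A$ and $\B$ with $\sigma(\B)=\sigma$ that satisfy \eqref{per}, with $\Phi_{p_0}=\Id$ at a fixed point $p_0$, and have the stated properties.
\begin{itemize}
\item[{\bf (a)}] Let $\sigma\la^\alpha=1$. Then $\sigma_0(\B)=\sigma$ and \eqref{hol} holds, but there is no conjugacy with values in $\Df^1(\M)$.
\item[{\bf (b)}] Let $\theta=1$ and $\sigma^{r+1}\la^{2\beta}<1<\sigma^{r+1}\la^\beta$. Then $\sigma_0(\B)=\sigma$ and \eqref{hol} holds with $\alpha=\beta$, but no conjugacy with values in $\Df^r(\M)$ is $\beta$-H\"older with respect to $d_{C^0}$.
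\item[{\bf (c)}] Let $\sigma^{r+1}\la^{2\beta\theta}>1$. Then $\sigma_0(\B)=1$, all $\Phi_p$ are in $\Df^q(\M)$, and $\Phi_p=\Id$ near $p_0$, but no conjugacy is continuous in $d_{C^0}$ and bounded in $\Df^r(\M)$.
\end{itemize}
\end{theorem}

In each case the other two inequalities of Theorem \ref{main} hold, provided that in (a) we take $\sigma$ close to $1$. Part (c) covers all $r$ and $q$, so the factor $\theta$ reflects an actual loss of derivatives. We do not decide the cases of equality in (b) and (c), and we prove optimality of (b) only for $q\ge r+1$.

\vskip.1cm
Section 2 collects facts about the base, estimates for compositions, and the construction of holonomies. Theorem \ref{main} is proved in Section 3 and Theorem \ref{sharp} in Section 4.

The proof begins with the scheme of \cite{Pa,Sch,S15,Ba,BK,S26}: holonomies and the closing lemma give a conjugacy on the homoclinic set of $p_0$. This step turns out to use only the growth over $p_0$. Next we prove that $\sigma(\A)\le\sigma(\B)$. Here we adapt the Lyapunov norm and cone argument of \cite{K11} and the idea of shadowing in the fibers from \cite{AKL}. The main new step is the $C^r$ bound for the conjugacy. We reach a homoclinic point along a path whose $k$-th pair of stable and unstable legs has length of order $\la^k$ and arrives near $p_0$ after about $k$ iterates. By that time the legs have length of order $\la^{2k}$, which accounts for the exponent in (c).

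\section{Preliminaries}

The letter $C$ denotes constants that may change from line to line.

\subsection{Hyperbolic dynamical systems}
We refer to \cite[Sections 6.4 and 18.1]{KtH} for this material. On a subshift we use the metric $\dist(x,y)=\la^{\min\{|i|:\,x_i\ne y_i\}}$. In all cases $f$ is mixing and bi-Lipschitz. For a small $\delta_0>0$ let
$$
\Ws(x)=\{y:\ \dist(f^nx,f^ny)\le\delta_0\text{ for all }n\ge0\},
$$
and define $\Wu(x)$ using $f^{-1}$. The global stable and unstable sets are denoted by $W^s(x)$ and $W^u(x)$. There is $0<\delta_1\le\delta_0$ for which the following hold.

\begin{itemize}
\item[{\bf (P1)}] If $y\in\Ws(x)$, then $\dist(f^nx,f^ny)\le C\la^n\dist(x,y)$ for $n\ge0$. The same holds for $\Wu(x)$ and $f^{-1}$.
\item[{\bf (P2)}] If $\dist(x,y)\le\delta_1$, then $\Ws(x)\cap\Wu(y)$ is a single point $[x,y]$, which lies within $C\dist(x,y)$ of $x$ and $y$. If $\dist(f^ix,f^iy)\le\delta_1$ for $a\le i\le b$, then $\dist(f^ix,f^iy)\le C\la^{\min\{i-a,\,b-i\}}$ for these $i$.
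\item[{\bf (P3)}] If $\dist(x,f^nx)$ is small enough, then there is $p=f^np$ such that $\dist(f^ix,f^ip)\le C\dist(x,f^nx)$ for $0\le i\le n$.
\end{itemize}
The second part of (P2) follows from (P1), since the points $[f^ix,f^iy]$ form an orbit segment. Property (P3) is the Anosov Closing Lemma.

Let $O$ be the orbit of $p_0$. We write $\Ws(O)$, $W^s(O)$, and so on for the unions over the points of $O$, and we set
$$
S=W^s(O)\cap W^u(O),\qquad S_k=f^{-k}\Ws(O)\cap f^k\Wu(O).
$$
The set $S$ is invariant, and it is the increasing union of the sets $S_k$.

\begin{itemize}
\item[{\bf (P4)}] There is $N_0$ such that for any $x\in X$ and integers $a\le b$ there is $y$ with $\dist(f^ix,f^iy)\le\delta_1/2$ for $a\le i\le b$, \ $f^{a-N_0}y\in\Wu(O)$, and $f^{b+N_0}y\in\Ws(O)$.
\end{itemize}
Indeed, by mixing and compactness any two points can be joined, with a prescribed accuracy, by an orbit segment of a fixed length $N_0$. We join $p_0$ to $f^ax$ and $f^bx$ to $p_0$ in this way, and we shadow the pseudo-orbit which follows $O$, then the segment of $x$, and then $O$ again. By (P2) and (P4), $S$ is dense in $X$.

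\subsection{Norms on spaces of diffeomorphisms}
We embed $\M$ in $\R^D$ and regard maps of $\M$ as $\R^D$-valued functions. Their $C^a$ norms, defined by a finite atlas, are denoted by $\|\cdot\|_a$. Then $\|g-h\|_0$ is comparable to $d_0(g,h)$, and $\|g^{\pm1}\|_1\le CL(g)$. Using a tubular neighborhood, we extend functions on $\M$ to compactly supported functions on $\R^D$ by a linear operator bounded in each of these norms.

A subset of $\Df^a(\M)$ is {\em bounded} if $\|g\|_a+\|g^{-1}\|_a$ is bounded on it. A cocycle is {\em $\beta$-H\"older} with values in $\Df^q(\M)$ if
\begin{equation}\label{cochol}
\|\A_x-\A_y\|_q+\|\A_x^{-1}-\A_y^{-1}\|_q\le C\dist(x,y)^\beta.
\end{equation}
The cocycles of \cite{S26} satisfy this, by the comparison of distances in Section 2.2 of that paper. If $\A$ is $\beta$-H\"older, then so is the cocycle over $f^{-1}$ generated by $x\mapsto(\A_{f^{-1}x})^{-1}$, and it has the same $\sigma$ and $\sigma_0$. We refer to this symmetry as {\em time reversal}.

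We often omit the composition sign. We will use without comment that $d_0$ is right invariant, that $d_0(g^{-1},\Id)=d_0(g,\Id)$, and that $d_0(Fg,Fh)\le L(F)\,d_0(g,h)$.

We need the following standard inequalities \cite[Appendix A]{Ho}. The constants do not depend on the functions involved.
\begin{align}
\|uv\|_r&\le C(\|u\|_r\|v\|_0+\|u\|_0\|v\|_r),\label{E1}\\
\|u\circ g\|_a&\le C(\|u\|_a\|g\|_1^a+\|u\|_1\|g\|_a+\|u\|_0),\qquad a\ge1,\label{E2}\\
\|u\|_t&\le C\|u\|_0^{1-t/r}\|u\|_r^{t/r},\qquad 0\le t\le r.\label{E3}
\end{align}
Also, a compactly supported $C^q$ function $u$ on $\R^D$ has smoothings $u_\delta$, $0<\delta\le1$, with
\begin{equation}\label{E4}
\|u_\delta\|_1\le C\|u\|_1,\quad \|u-u_\delta\|_r\le C\delta^\theta\|u\|_q,\quad \|u_\delta\|_{r+1}\le C\delta^{\theta-1}\|u\|_q.
\end{equation}
By \eqref{E2}, compositions of a bounded number of maps from a bounded subset of $\Df^a(\M)$ form a bounded set.

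\subsection{Estimates for compositions}
In the first lemma it is essential that $C_0$ does not depend on $F$, and that the exponent $\theta$ falls only on the $C^0$ norm.

\begin{lemma}\label{one}
Let $F\in\Df^q(\M)$ and $g\in\Df^r(\M)$ with $\|g-\Id\|_r\le1$. Then
$$
\|FgF^{-1}-\Id\|_r\le C_0\,L(F)^{r+1}\|g-\Id\|_r+C_1\|g-\Id\|_0^\theta,
$$
where $C_0=C_0(\M,r,q)$, and $C_1$ is uniform for $F$ in a bounded subset of $\Df^q(\M)$.
\end{lemma}

\begin{proof}
Let $e=g-\Id$ and $\delta=\|e\|_0$, which we may assume is positive. Let $u$ be the extension of $F$ to $\R^D$, and let $w=F\circ g-F$. Then
$$
w=\int_0^1\big(Du_\delta\circ(\Id+se)\big)\,e\;ds+(u-u_\delta)\circ g-(u-u_\delta).
$$
The maps $\Id+se:\M\to\R^D$ are uniformly bounded in $C^r$. Hence \eqref{E1}, \eqref{E2}, and \eqref{E4} give
\begin{equation}\label{w}
\begin{aligned}
\|w\|_r&\le C\big(\|u_\delta\|_1\|e\|_r+\|u_\delta\|_{r+1}\,\delta+\|u-u_\delta\|_r\big)\\
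&\le CL(F)\|e\|_r+C\|F\|_q\|e\|_0^\theta .
\end{aligned}
\end{equation}
Also $\|w\|_0\le CL(F)\|e\|_0$. Since $FgF^{-1}-\Id=w\circ F^{-1}$, by \eqref{E2} its $C^r$ norm is at most
$$
C\big(L(F)^r\|w\|_r+\|F^{-1}\|_r\|w\|_1+\|w\|_0\big).
$$
As $r>1$, \eqref{E3} and Young's inequality give $\|F^{-1}\|_r\|w\|_1\le\|w\|_r+C'\|w\|_0$, where $C'$ depends on a bound for $\|F^{-1}\|_r$. The lemma follows.
\end{proof}

We write $\langle g\rangle=\|g-\Id\|_r+\|g-\Id\|_0^\theta$.

\begin{lemma}\label{many}
For a bounded set $\mathcal F\subset\Df^q(\M)$ and numbers $K\ge1$, $\e>0$ there is $C$ with the following property. Let $F_1,\dots,F_n\in\mathcal F$ and $s_1,\dots,s_n\ge1$ satisfy $L(F_j\cdots F_i)\le Ks_i\cdots s_j$ for all $i\le j$. Let $G=F_n\cdots F_1$ and $g\in\Df^r(\M)$. Then
$$
\|GgG^{-1}-\Id\|_r\le\eta:=Ce^{\e n}(s_1\cdots s_n)^{r+1}\langle g\rangle,\quad\text{provided that }\eta\le1.
$$
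\end{lemma}

\begin{proof}
Choose $N$ with $C_0K^{r+1}\le e^{\e N/2}$ and split $F_1,\dots,F_n$ into $\lceil n/N\rceil$ consecutive blocks of length at most $N$. The compositions over single blocks lie in a fixed bounded subset of $\Df^q(\M)$. Let $g_j$ be the conjugate of $g$ by the first $j$ blocks, let $P_j$ be the product of the corresponding $s_i$, and let $a_j=P_j^{-(r+1)}\|g_j-\Id\|_r$.

We have $\|g_j-\Id\|_0\le CKP_j\|g-\Id\|_0$. So, as long as $\|g_j-\Id\|_r\le1$, Lemma \ref{one} gives
$$
a_{j+1}\le e^{\e N/2}a_j+C'\langle g\rangle .
$$
This yields $a_j\le(1+jC')e^{\e Nj/2}\langle g\rangle\le Ce^{\e n}\langle g\rangle$, and hence $\|g_j-\Id\|_r\le\eta\le1$. Thus the induction continues through all the blocks.
\end{proof}

\begin{lemma}\label{prod}
There is $c_0>0$ such that if a finite or infinite sequence $h_i\in\Df^r(\M)$ satisfies $\eta=\sum\|h_i-\Id\|_r\le c_0$, then the compositions $h_n\cdots h_1$ converge in $C^r$ to a diffeomorphism $h$ with $\|h^{\pm1}-\Id\|_r\le C\eta$.
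\end{lemma}

\begin{proof}
Let $G_n=h_n\cdots h_1$, so that $G_{n+1}-G_n=(h_{n+1}-\Id)\circ G_n$. While $\|G_n-\Id\|_r\le1$, this difference has norm at most $C\|h_{n+1}-\Id\|_r$ by \eqref{E2}. For small $c_0$, induction gives convergence and the bound for $h$. A map that is $C^r$-close to $\Id$ is a diffeomorphism with inverse bounded in $C^r$. Finally, $h^{-1}-\Id=-(h-\Id)\circ h^{-1}$.
\end{proof}

\subsection{Holonomies}\label{holsec}
Let $\A$ be a $\beta$-H\"older $\Df^q(\M)$-valued cocycle. For any $x,y\in X$ the maps $H_n=(\A^n_y)^{-1}\A^n_x$ satisfy
\begin{equation}\label{tele}
H_{n+1}=h_nH_n,\quad\text{where}\quad h_n=(\A^n_y)^{-1}g_n\,\A^n_y,\quad g_n=(\A_{f^ny})^{-1}\A_{f^nx}.
\end{equation}
Since $g_n-\Id=(\A_{f^ny}^{-1}-\A_{f^nx}^{-1})\circ\A_{f^nx}$, we have $\|g_n-\Id\|_q\le C\dist(f^nx,f^ny)^\beta$. Therefore
\begin{equation}\label{C0}
\begin{aligned}
\langle g_n\rangle&\le C\dist(f^nx,f^ny)^{\beta\theta},\\
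d_0\big((\A^n_y)^{-1}\A^n_x,\,\Id\big)&\le C\sum_{i=0}^{n-1}L(\A^i_y)\dist(f^ix,f^iy)^\beta.
\end{aligned}
\end{equation}
The left side of the last inequality is symmetric in $x$ and $y$.

For each $s_0>\sigma_0(\A)$ there is $K$ such that
\begin{equation}\label{near}
L(\A^n_x)\le Ks_0^n\quad\text{for all }x\in\Ws(O)\text{ and }n\ge0.
\end{equation}
Indeed, choose $N$ so that $L(\A^N_x)<s_0^N$ on $O$. This inequality persists on a neighborhood of $O$, and the neighborhood contains $f^j\Ws(O)$ for all large $j$.

The following is a version of the construction in \cite{BK,S19} that keeps track of the time needed to reach $O$.

\begin{proposition}\label{holprop}
Suppose that $\sigma_0(\A)^{r+1}\la^{\beta\theta}<1$. Let $s>\sigma(\A)$ and $\Lambda=\max\{1,s^{r+1}\la^{\beta\theta}\}$. There is $C$ such that the following holds. If $k\ge0$, \ $f^ky\in\Ws(O)$, \ $x\in\Ws(y)$, and
$$
\eta:=C\Lambda^k\dist(x,y)^{\beta\theta}\le1,
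$$
then $H^{\A,s}_{x,y}=\lim_{n\to\infty}(\A^n_y)^{-1}\A^n_x$ exists in $C^r$, is a diffeomorphism, and satisfies $\|(H^{\A,s}_{x,y})^{\pm1}-\Id\|_r\le\eta$.
\end{proposition}

\begin{proof}
Choose $s_1>\sigma(\A)$, $s_0>\sigma_0(\A)$, and $\e>0$ so that
$$
e^{2\e}s_1^{r+1}\le s^{r+1}\quad\text{and}\quad e^{2\e}s_0^{r+1}\la^{\beta\theta}\le1.
$$
We apply Lemma \ref{many} to $h_n$ in \eqref{tele}. The factors of $(\A^n_y)^{-1}$ are the maps $(\A_{f^iy})^{-1}$, $0\le i<n$. We give them the weight $s_1$ for $i<k$ and the weight $s_0$ for $i\ge k$. By the definition of $\sigma(\A)$ and \eqref{near}, the hypothesis of the lemma holds with $K$ independent of $y,k,n$. With $j=\min\{n,k\}$, (P1) and \eqref{C0} give
$$
\begin{aligned}
\|h_n-\Id\|_r&\le C'e^{\e n}\big(s_1^{\,j}s_0^{\,n-j}\big)^{r+1}\la^{\beta\theta n}\dist(x,y)^{\beta\theta}\\
&\le C'e^{-\e n}\Lambda^k\dist(x,y)^{\beta\theta},
\end{aligned}
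$$
provided that the last quantity is at most $1$. If $C$ is large enough, then $\eta\le1$ ensures this for all $n$, and also ensures $\sum\|h_n-\Id\|_r\le c_0$. Lemma \ref{prod} completes the proof.
\end{proof}

Under the assumption of the proposition, let $o\in O$ and $x,y\in W^s(o)$. The case $k=0$ applies to $f^jx$ and $f^jy$ for large $j$. Hence the {\em stable holonomy} $H^s_{x,y}=H^{\A,s}_{x,y}$ exists as a limit in $C^1$ and belongs to $\Df^r(\M)$. It has the following properties.
\begin{itemize}
\item[{\bf (H1)}] $H^s_{x,x}=\Id$ and $H^s_{y,z}H^s_{x,y}=H^s_{x,z}$.
\item[{\bf (H2)}] $H^s_{fx,fy}=\A_y\,H^s_{x,y}\,\A_x^{-1}$.
\item[{\bf (H3)}] For each $k$, the maps $H^s_{x,o}$ with $f^kx\in\Ws(f^ko)$ form a bounded subset of $\Df^r(\M)$.
\end{itemize}
The first two follow from the definition. For (H3), note that one value of $j$ serves all such $x$, and use (H2). By time reversal, the same statements hold for the {\em unstable holonomies} $H^{\A,u}_{x,y}=\lim_{n\to\infty}(\A^{-n}_y)^{-1}\A^{-n}_x$ on $W^u(o)$.

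\section{Proof of Theorem \ref{main}}

\subsection{Construction of the conjugacy on the homoclinic set}\label{constr}
Let $m$ be the period of $p_0$. The maps $\A^m_{p_0}$ and $\B^m_{p_0}$ are $C^1$ conjugate, so $\sigma_0(\A)=\sigma_0$. By (b), both cocycles have holonomies on $W^s(O)$ and $W^u(O)$.

By \eqref{per}, the formula $\Psi_{f^jp_0}=\A^j_{p_0}\Phi_{p_0}(\B^j_{p_0})^{-1}$ defines a conjugacy on $O$. For $o\in O$ and $x\in W^s(o)$ we set
\begin{equation}\label{Psis}
\Psi^s_x=H^{\A,s}_{o,x}\,\Psi_o\,H^{\B,s}_{x,o}=\lim_{n\to\infty}(\A^n_x)^{-1}\,\Psi_{f^no}\,\B^n_x,
\end{equation}
and we define $\Psi^u$ on $W^u(O)$ in the same way. By (H2), both are conjugacies on their domains.

\begin{lemma}
$\Psi^s_x=\Psi^u_x$ for each $x\in S$.
\end{lemma}

\begin{proof}
In this proof the constants depend on $x$. By (a) and (b) there is $s_0>\sigma_0$ with $s_0\la^\alpha<1$ and $s_0\la^\beta<1$. By \eqref{near} and its time reversal, $L(\A^i_x)$ and $L(\B^i_x)$ are at most $Cs_0^{|i|}$ for all $i\in\Z$.

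Let $x\in W^s(o)\cap W^u(o')$. For a large $n$ choose integers $a,b\in[n,n+m)$ with $f^{-a}o'=p_0=f^bo$. Then $f^{-a}x$ and $f^bx$ are within $C\la^n$ of $p_0$. By (P3) there is $y=f^{a+b}y$ with
$$
\dist(f^ix,f^iy)\le C\la^n\quad\text{for }-a\le i\le b.
$$
The point $p=f^by=f^{-a}y$ is within $C\la^n$ of $p_0$. Since $\A^{a+b}_p=\A^b_y(\A^{-a}_y)^{-1}$, and likewise for $\B$, equation \eqref{per} at $p$ can be written as
\begin{equation}\label{closed}
(\A^b_y)^{-1}\,\Phi_p\,\B^b_y=(\A^{-a}_y)^{-1}\,\Phi_p\,\B^{-a}_y.
\end{equation}
The left side is the composition
$$
\big[(\A^b_y)^{-1}\A^b_x\big]\,\big[(\A^b_x)^{-1}\Phi_p\Phi_{p_0}^{-1}\A^b_x\big]\,\big[(\A^b_x)^{-1}\Phi_{p_0}\B^b_x\big]\,\big[(\B^b_x)^{-1}\B^b_y\big].
$$
By \eqref{C0}, the first and the last factors are within $C(s_0\la^\beta)^n$ of $\Id$ in $d_0$. The second factor is within
\begin{equation}\label{second}
L(\A^b_x)\,d_0(\Phi_p,\Phi_{p_0})\le C(s_0\la^\alpha)^n
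\end{equation}
of $\Id$. The third factor tends to $\Psi^s_x$ by \eqref{Psis}. Composition is continuous in the uniform topology, so the left side of \eqref{closed} tends to $\Psi^s_x$. By time reversal, the right side tends to $\Psi^u_x$.

Now suppose that $L(\B^n_{p_0})$ is bounded. Then so is $L(\A^n_o)$. Since $(\A^n_o)^{-1}\A^n_x$ converges in $C^1$ to a diffeomorphism, $L(\A^n_x)$ is also bounded, and the same holds in negative time. Hence the left side of \eqref{second} tends to $0$ as soon as $d_0(\Phi_p,\Phi_{p_0})\to0$.
\end{proof}

This is the only place where (a) and \eqref{hol} are used. We denote the common value by $\Psi_x$. Then $\Psi:S\to\Df^r(\M)$ is a conjugacy on $S$. By (H1), for $x,z\in S$ we have
\begin{equation}\label{inter}
\Psi_z=H^{\A,*}_{x,z}\,\Psi_x\,(H^{\B,*}_{x,z})^{-1}\quad\text{if }z\in W^*(x),\quad *=s,u.
\end{equation}
By (H3), $\Psi$ is bounded in $\Df^r(\M)$ on $S\cap\Ws(O)$, on $S\cap\Wu(O)$, and on each $S_k$.

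\subsection{Growth of the cocycle $\A$}
If $y\in\Wu(O)$ and $f^ny\in\Ws(O)$, then $y\in S$ and $\A^n_y=\Psi_{f^ny}\B^n_y\Psi_y^{-1}$. Hence $L(\A^n_y)\le CL(\B^n_y)$. Applying the next proposition with each $s>\sigma$, we obtain
\begin{equation}\label{transfer}
\sigma(\A)\le\sigma.
\end{equation}

\begin{proposition}
Let $\A$ be a $\beta$-H\"older $\Df^q(\M)$-valued cocycle with $q>1$, and let $s\ge1$. Suppose that $L(\A^n_y)\le Ks^n$ whenever $n\in\N$, $y\in\Wu(O)$, and $f^ny\in\Ws(O)$. Then $\sigma(\A)\le s$.
\end{proposition}

\begin{proof}
By time reversal it suffices to bound the growth rate of $\max_x\|D\A^n_x\|$. We consider the skew product $\hat f(x,\xi)=(fx,\A_x\xi)$ and the linear cocycle $D_\xi\A_x$ over it. For a continuous subadditive sequence $a_n$ over a continuous map of a compact metric space, $\lim\frac1n\max a_n$ is the supremum of $\lim\frac1n\int a_n\,d\mu$ over ergodic measures $\mu$ \cite{Schr}. So we fix an ergodic measure for $\hat f$, with Lyapunov exponents $\chi_1>\chi_2>\dots$ in the fibers, and we show that $\chi_1\le\log s$.

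Let $\gamma=\min\{1,q-1\}$. Choose $\kappa>0$ so that $\la^\beta\le e^{-2\kappa}$ and $|\chi_j|\ge2\kappa$ for all nonzero $\chi_j$. Let $0<\e\le\gamma\kappa/2$, with $2\e<\chi_1-\chi_2$ if there is more than one exponent.

We use the Lyapunov norms of Pesin theory \cite[Supplement]{KtH}. For almost every $z=(x,\xi)$ there are a norm $|\cdot|_z$ on $T_\xi\M$ and a number $\ell(z)\ge1$, measurable in $z$, such that
$$
\|v\|\le|v|_z\le\ell(z)\|v\|,\qquad e^{-\e}\le\ell(\hat fz)/\ell(z)\le e^\e,\qquad |v|_z=\max_j|v^j|_z.
$$
Here $v^j$ are the components of $v$ in the Oseledets splitting, and $D_\xi\A_x$ multiplies the norm of the $j$-th component by a factor in $[e^{\chi_j-\e},e^{\chi_j+\e}]$.

By recurrence there are $z=(x,\xi)$, $\ell_0$, and arbitrarily large $n$ such that $\ell(z)\le\ell_0$ and $\ell(\hat f^nz)\le\ell_0$. For such $n$ and $0\le i\le n$ we write
$$
\xi_i=\A^i_x\xi,\qquad D_i=D_{\xi_i}\A_{f^ix},\qquad \nu_i=\min\{i,n-i\}.
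$$
Then $\ell(\hat f^iz)\le\ell_0e^{\e\nu_i}$. We omit the subscripts of the Lyapunov norms. All constants below are independent of $n$.

Given $\delta>0$, apply (P4) on an interval $[-k,n+k]$ with $k=k(\delta)$ large. By (P2) we obtain a point $y$ with
$$
\dist(f^ix,f^iy)\le\delta\la^{\nu_i}\quad\text{for }0\le i\le n.
$$
The hypothesis applies to the segment from $f^{-k-N_0}y$ to $f^{n+k+N_0}y$, so
\begin{equation}\label{upper}
L(\A^n_y)\le K(\delta)\,s^n.
\end{equation}
We will find an orbit over $y$ along which the derivative grows at nearly the rate $\chi_1$.

\vskip.1cm
{\em A linear equation.} For sequences of vectors $v_i\in T_{\xi_i}\M$ we use the norm $\|v\|_*=\max_ie^{\kappa\nu_i}|v_i|$. Given $w=(w_1,\dots,w_n)$, let $Tw=(v_0,\dots,v_n)$ be the solution of $v_{i+1}=D_iv_i+w_{i+1}$ specified by
$$
v^j_0=0\;\text{ if }\chi_j<0,\qquad v^j_n=0\;\text{ if }\chi_j>0,\qquad v^j_{\lfloor n/2\rfloor}=0\;\text{ if }\chi_j=0.
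$$
Then $v^j_i$ is a signed sum of the vectors $w^j_l$, transported from time $l$ to time $i$, over $l$ between $i$ and the time at which $v^j$ vanishes.

If $\chi_j\ne0$, the transport contracts by at least $e^{-(2\kappa-\e)|i-l|}$, and $\nu_l\ge\nu_i-|i-l|$. If $\chi_j=0$, it expands by at most $e^{\e|i-l|}$, and $\nu_l=\nu_i+|i-l|$. In both cases the $l$-th term has norm at most $e^{-\kappa\nu_i}e^{-\kappa|i-l|/2}\|w\|_*$. Hence
$$
\|Tw\|_*\le C_\kappa\|w\|_*,\quad\text{where }C_\kappa=(1-e^{-\kappa/2})^{-1}.
$$

{\em The shadowing orbit.} For small $\delta$, on a ball of fixed radius in $T_{\xi_i}\M$ we write
$$
G_i=\exp_{\xi_{i+1}}^{-1}\circ\,\A_{f^iy}\circ\exp_{\xi_i}=D_i+Q_i.
$$
By \eqref{cochol} and boundedness of $\A$ in $C^{1+\gamma}$,
$$
\|Q_i(0)\|\le C\delta^\beta e^{-2\kappa\nu_i}\quad\text{and}\quad\|DQ_i(u)\|\le C\big(\delta^\beta e^{-2\kappa\nu_i}+\|u\|^\gamma\big).
$$
Passing to the Lyapunov norms costs a factor of at most $\ell_0e^{\e(\nu_i+1)}$. Thus for small $\rho$ and $|u|\le\rho e^{-\kappa\nu_i}$,
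$$
|Q_i(0)|\le C'\delta^\beta e^{-\kappa\nu_{i+1}}\quad\text{and}\quad|DQ_i(u)|\le\omega:=C'(\delta^\beta+\rho^\gamma),
$$
where $C'$ does not depend on $\delta$ and $\rho$. Let $Q(v)$ be the sequence $w_{i+1}=Q_i(v_i)$. On the ball $\|v\|_*\le\rho$ the map $Q$ is $e^\kappa\omega$-Lipschitz, and $\|Q(0)\|_*\le C'\delta^\beta$.

We choose $\rho$ and then $\delta$ so small that $C_\kappa e^\kappa\omega\le1/2$, \ $C_\kappa C'\delta^\beta\le\rho/2$, and
\begin{equation}\label{cone}
e^{\chi_1-\e}-\omega\ge e^{\chi_1-2\e},\qquad e^{\chi_1-\e}-\omega\ge e^{\chi_j+\e}+\omega\;\text{ for }j>1.
\end{equation}
Then $TQ$ is a contraction of this ball into itself, and its fixed point satisfies $v_{i+1}=G_i(v_i)$.

\vskip.1cm
{\em Growth along this orbit.} We have $|DG_i(v_i)-D_i|\le\omega$. By \eqref{cone}, the maps $DG_i(v_i)$ preserve the cones $\{u:|u|=|u^1|\}$ and multiply the norms of their vectors by at least $e^{\chi_1-2\e}$. Near $v_0$ we have $G_{n-1}\cdots G_0=\exp_{\xi_n}^{-1}\A^n_y\exp_{\xi_0}$, and so
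$$
\|D\A^n_y\|\ge C^{-1}\ell_0^{-1}e^{(\chi_1-2\e)n}.
$$
Comparing with \eqref{upper} and letting $n\to\infty$, we get $\chi_1-2\e\le\log s$. Since $\e$ can be taken arbitrarily small, the proposition follows.
\end{proof}

\subsection{Boundedness of the conjugacy in $\Df^r(\M)$}
By (c) there is $s>\sigma$ with $s^{r+1}\la^{2\beta\theta}<1$. By \eqref{transfer}, Proposition \ref{holprop} applies with this $s$ to both cocycles, and
$$
\tau:=\Lambda\la^{\beta\theta}=\max\{\la^{\beta\theta},\,s^{r+1}\la^{2\beta\theta}\}<1.
$$
Let $k_0$ be a large integer, which will not depend on the point considered.

Let $x\in S$ and choose $n>k_0$ with $x\in S_{n+N_0}$. We set $x_n=x$. For $k_0\le k<n$, (P4) gives a point
$$
x_k\in S_{k+N_0}\quad\text{with}\quad\dist(f^ix,f^ix_k)\le\delta_1/2\;\text{ for }|i|\le k.
$$
The orbits of $x_k$ and $x_{k+1}$ are $\delta_1$-close for $|i|\le k$. By (P2), $\dist(x_k,x_{k+1})\le C\la^k$, and the point $z_k=[x_k,x_{k+1}]\in S$ is within $C\la^k$ of both.

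Now $z_k\in\Ws(x_k)$ and $f^{k+N_0}x_k\in\Ws(O)$. Also $z_k\in\Wu(x_{k+1})$ and $f^{-(k+1+N_0)}x_{k+1}\in\Wu(O)$. So Proposition \ref{holprop} and its time reversal give, for either cocycle,
$$
\|H^s_{x_k,z_k}-\Id\|_r+\|H^u_{z_k,x_{k+1}}-\Id\|_r\le C\Lambda^{k+1+N_0}\la^{\beta\theta k}\le C'\tau^k.
$$
We take $k_0$ so large that the smallness condition of the proposition holds for all $k\ge k_0$, and $\sum_{k\ge k_0}C'\tau^k\le c_0$.

Let $U^\A$ and $U^\B$ be the compositions of the holonomies of $\A$ and $\B$ along the path
$$
x_{k_0},\ z_{k_0},\ x_{k_0+1},\ z_{k_0+1},\ \dots,\ x_n=x.
$$
By Lemma \ref{prod} they lie in a bounded subset of $\Df^r(\M)$ that does not depend on $x$. By \eqref{inter},
$$
\Psi_x=U^\A\,\Psi_{x_{k_0}}\,(U^\B)^{-1}.
$$
Since $\Psi$ is bounded on $S_{k_0+N_0}$, it is bounded in $\Df^r(\M)$ on all of $S$.

\subsection{Extending the conjugacy to $X$}
As $r>1$ and $\theta\le1$, condition (c) implies $\sigma\la^\beta<1$. Let $x,y\in S$ with $\dist(x,y)\le\delta_1$, and let $z=[x,y]\in S$. By \eqref{C0}, \eqref{transfer}, and (P1), the holonomies $H^s_{x,z}$ and $H^u_{z,y}$ of both cocycles are within $C\dist(x,y)^\beta$ of $\Id$ in $d_0$. By \eqref{inter},
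$$
d_0(\Psi_z,\Psi_x)\le d_0(H^{\A,s}_{x,z},\Id)+L(\Psi_x)\,d_0(H^{\B,s}_{x,z},\Id)\le C\dist(x,y)^\beta.
$$
The same bound holds for the pair $z,y$ and for the inverse maps. Thus $\Psi$ is $\beta$-H\"older on $S$ with respect to $d_{C^0}$. Since $S$ is dense, $\Psi$ extends to a $\beta$-H\"older map from $X$ to the group of homeomorphisms, and the extension is a conjugacy.

Since $r\notin\N$, a uniform limit of a sequence bounded in $C^r$ is $C^r$ with the same bound. So the extension is bounded in $\Df^r(\M)$. By \eqref{E3},
$$
\|\Psi_x^{\pm1}-\Psi_y^{\pm1}\|_t\le C\dist(x,y)^{\beta(1-t/r)}\quad\text{for }t<r.
$$

Let $\Psi'$ be another conjugacy with the stated properties. It agrees with $\Psi$ on $O$. For $x\in S$ we have
$$
d_0(\Psi_x,\Psi'_x)\le L(\A^n_x)\,d_0(\Psi_{f^nx},\Psi'_{f^nx})\le C\,L(\A^n_x)\,\la^{\beta n}\to0.
$$
Hence $\Psi'=\Psi$, and Theorem \ref{main} is proved. \qed

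\vskip.2cm
We note that if $\sigma^{r+1}\la^{\beta\theta}<1$, as is the case under \eqref{old}, then one can take $\Lambda=1$ in Proposition \ref{holprop}. The holonomies in this subsection are then within $C\dist(x,y)^{\beta\theta}$ of $\Id$ in $C^r$. Using \eqref{inter}, \eqref{E2}, and \eqref{w} with $(t,r)$ in place of $(r,q)$, we obtain the H\"older exponent $\beta\theta\min\{1,r-t\}$ in $\Df^t(\M)$ for non-integer $t\in(1,r)$. This is at least as large as the exponents in \cite{S26}.

\section{Proof of Theorem \ref{sharp}}

In all three examples $p_0$ is the sequence of zeros. Let $P=\R\cup\{\infty\}$ be the projective line with the round metric. Translations and dilations act on $P$ smoothly, and the dilation $a^t(u)=\sigma^tu$ has $L(a^t)=\sigma^{|t|}$. Products of manifolds carry the product metrics. For $r=k+\zeta$ with $0<\zeta<1$, we write $[\phi]_r$ for the $\zeta$-H\"older seminorm of the $k$-th derivative of a function $\phi$ on $\R$.

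In (b) and (c), smoothness is destroyed by shears that are amplified by a hyperbolic map. This mechanism is familiar from the example of de la Llave \cite{dlL}.

\subsection{Proof of part (a)}
Let $X=\{0,1\}^\Z$, $\M=P$, $\B_x=a^1$, and $\A_x=a^{1+x_0}$. At the fixed point consisting of ones, the two maps have different multipliers at their repelling points. So there is no conjugacy with values in $\Df^1(\M)$.

Let $p\ne p_0$ have minimal period $N$. Then $\B^N_p=a^N$ and $\A^N_p=a^{N'}$ with $N'\ge N$. Take an increasing homeomorphism $\varphi$ of $\R$ such that
$$
\varphi(t+N)=\varphi(t)+N'\;\text{ for all }t,\qquad\varphi(t)=t\;\text{ for }|t|\le(N-1)/2.
$$
Let $\Phi_p$ fix $0$ and $\infty$ and send $\pm\sigma^t$ to $\pm\sigma^{\varphi(t)}$. Then \eqref{per} holds. The map $\Phi_p$ preserves two arcs of length at most $C\sigma^{-N/2}$ around $0$ and $\infty$, and it is the identity outside them. If $\dist(p,p_0)=\la^k$, then $N\ge2k$. Therefore
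$$
d_{C^0}(\Phi_p,\Id)\le C\sigma^{-k}=C\dist(p,p_0)^\alpha.
$$

\subsection{Proof of part (b)}
Let $S^1$ be the circle of rays in $\R^2$, and let $J$ be the diffeomorphism of $S^1$ induced by the matrix $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The rays through the points $(w,1)$ form an arc with two distinct endpoints, and on this arc $J(w)=w+1$. Each $C^k$ norm of $J^n$ grows at most polynomially in $|n|$.

Take a smooth function $\tau:S^1\to[-1,1]$ which on the arc equals $1$ for $w\le-1/4$ and $-1$ for $w\ge1/4$. On $\M=S^1\times P\times P$ we define
$$
b(w,u,v)=\big(Jw,\ \sigma^{-\tau(w)}u,\ \sigma^{\tau(w)}v\big).
$$
The derivatives of the Birkhoff sums of $\tau$ grow at most polynomially, so $\lim L(b^n)^{1/n}=\sigma$. Let $X=\{0,1\}^\Z$ and $\B_x=b$.

For a continuous function $\psi$ on $S^1\times P$ let $T_\psi(w,u,v)=(w,u,v+\psi(w,u))$. Then $T_\psi T_{\psi'}=T_{\psi+\psi'}$ and $bT_\psi b^{-1}=T_{\mathcal L\psi}$, where
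$$
\mathcal L\psi(Jw,u)=\sigma^{\tau(w)}\psi(w,\sigma^{\tau(w)}u).
$$
Fix nonzero smooth functions $\chi$ and $\phi$ supported in $(1/4,3/4)$ and $(1,\sigma)$ respectively. For $|j|\le n$ we set
$$
\psi_{n,j}(w,u)=\chi(w-j)\,\sigma^{n-|j|}\phi(\sigma^{n-|j|}u),
$$
extended by zero to $S^1\times P$. Then $\mathcal L\psi_{n,j}=\psi_{n,j+1}$ for $-n\le j<n$. Also, each $C^k$ norm of $\psi_{n,\pm n}$ grows at most polynomially in $n$.

Choose $\mu$ with $\sigma^{-(r+1)}<\mu<\la^\beta$. The assumption implies $\sigma\la^\beta<1$, so $\sigma\mu<1$. Hence the series
$$
\psi_x=\sum_{n\ge1}\mu^n\sum_{j=-n}^{n-1}x_{-j}\,\psi_{n,j}
$$
converges uniformly. If $\dist(x,p_0)=\la^k$, then only the terms with $|j|\ge k$ are present, and $\|\psi_x\|_0\le C\mu^k\le C\dist(x,p_0)^\beta$. We set
$$
\A_x=T_{\psi_{fx}}\,b\,T_{\psi_x}^{-1}=T_{\psi_{fx}-\mathcal L\psi_x}\,b.
$$
The inner sums telescope:
$$
\psi_{fx}-\mathcal L\psi_x=\sum_{n\ge1}\mu^n\big(x_{n+1}\psi_{n,-n}-x_{1-n}\psi_{n,n}\big).
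$$
Since $\mu<\la^\beta$, the cocycle $\A$ is $\beta$-H\"older in every $\Df^k(\M)$. The homeomorphisms $\Phi_p=T_{\psi_p}$ satisfy \eqref{per} and \eqref{hol} with $\alpha=\beta$.

Suppose that a conjugacy $\Psi:X\to\Df^r(\M)$ is $\beta$-H\"older with respect to $d_{C^0}$. Then $Z_y=T_{\psi_y}^{-1}\Psi_y$ satisfies $Z_{fy}=bZ_yb^{-1}$ and $d_0(Z_y,Z_{p_0})\le C\dist(y,p_0)^\beta$. Let $x$ have a single symbol $1$, at position $0$. Then
$$
d_0(Z_x,Z_{p_0})\le L(b^n)\,d_0(Z_{f^{-n}x},Z_{p_0})\le CL(b^n)\la^{\beta n}\to0.
$$
So $T_{\psi_x}=\Psi_x\Psi_{p_0}^{-1}$ is $C^r$. However,
$$
\psi_x(w,u)=\chi(w)\sum_{n\ge1}(\mu\sigma)^n\phi(\sigma^nu).
$$
The terms of this sum have disjoint supports and seminorms $(\mu\sigma^{r+1})^n[\phi]_r\to\infty$. This is a contradiction.

\subsection{Proof of part (c)}
Let $\mu=\min\{\la^{2\beta},\sigma^{-1}\}$ and $\e_n=\mu^n$. Then $\sigma^{r+1}\mu^\theta>1$. So there is a non-integer $q'>q$ such that $\theta'=\min\{1,q'-r\}$ satisfies $\sigma^{r+1}\mu^{\theta'}>1$.

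Let $\phi$ be a compactly supported function on $\R$ that is smooth away from $0$ and equals a positive multiple of $\max\{u,0\}^{q'}$ near $0$. It is $C^q$. The difference $\Delta_\e\phi(u)=\phi(u+\e)-\phi(u)$ satisfies
\begin{equation}\label{diff}
[\Delta_\e\phi]_r\ge C^{-1}\e^{\theta'}\quad\text{for small }\e>0.
\end{equation}
Indeed, rescaling on $[-2\e,\e]$ gives the lower bound $C^{-1}\e^{q'-r}$. The lower bound $C^{-1}\e$ holds because, on a closed interval just to the right of $0$, the quotient $\e^{-1}\Delta_\e\phi$ converges smoothly to $\phi'$, which is not a polynomial there.

On $\M=P\times P$ we consider
$$
b(u,v)=(u/\sigma,\sigma v),\qquad h(u,v)=(u,v+\phi(u)),\qquad R_\e(u,v)=(u+\e,v).
$$
Multiplying $\phi$ by a small constant, we arrange that $L(h)\le\sigma$. Let $X=\{0,\dots,5\}^\Z$, and let $\B_x$ be
$$
\Id,\ \ b,\ \ b^{-1},\ \ h,\ \ h^{-1},\ \ \Id\qquad\text{for }x_0=0,1,2,3,4,5\text{ respectively}.
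$$
Then $\sigma(\B)=\sigma$ and $\sigma_0(\B)=1$.

We say that a maximal block of nonzero symbols in $x$ is {\em marked} if it is one of the words
$$
c_n=3\,5\,4\;1^n\,2^n\;3\,5\,4,\qquad n\ge1.
$$
We set $\A_x=R_{\e_n}$ if $x_0$ is the first $5$ in a marked block $c_n$, and $\A_x=R_{\e_n}^{-1}$ if it is the second. In all other cases $\A_x=\B_x$. Each of these two conditions is determined by the coordinates $|i|\le2n+5$, and $\|R_{\e_n}^{\pm1}-\Id\|_q\le C\la^{2\beta n}$. Hence $\A$ is $\beta$-H\"older in $\Df^q(\M)$.

Let $g_n=h^{-1}R_{\e_n}h$. Along a marked block the composition of the values of $\A$ is $g_n^{-1}b^{-n}b^ng_n=\Id$, and that of $\B$ is also $\Id$. So we can take $\Phi_p=\Id$ for each periodic $p$ whose zeroth coordinate is $0$. At the other points $f^jp$ of such an orbit we take $\A^j_p(\B^j_p)^{-1}\in\Df^q(\M)$. Along orbits without zeros the two cocycles coincide.

Suppose that a conjugacy $\Psi$ is continuous in $d_{C^0}$ and bounded in $\Df^r(\M)$. Consider the points
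$$
x=\dots000\,.\,c_n\,000\dots\quad\text{and}\quad y=\dots000\,.\,3\,5\,4\,1^n\,000\dots,
$$
where the dot precedes the zeroth coordinate. Both cocycles are trivial along their backward orbits, which tend to $p_0$. Hence $\Psi_x=\Psi_y=\Psi_{p_0}$. Since $\A^{n+3}_x=b^ng_n$ and $\A^{n+3}_y=\B^{n+3}_y=\B^{n+3}_x=b^n$, we get
$$
\Psi_{f^{n+3}x}\,(\Psi_{f^{n+3}y})^{-1}=b^ng_nb^{-n}.
$$
So the maps $b^ng_nb^{-n}$ are bounded in $C^r$. On the other hand,
$$
b^ng_nb^{-n}(u,0)=\big(u+\sigma^{-n}\e_n,\ -\sigma^n\Delta_{\e_n}\phi(\sigma^nu)\big).
$$
The second coordinate is supported in a fixed interval, and it is uniformly bounded because $\sigma^n\e_n\le1$. Thus it can be estimated in a fixed compact part of the chart $\R^2$. By \eqref{diff} its seminorm is
$$
\sigma^{(r+1)n}[\Delta_{\e_n}\phi]_r\ge C^{-1}\big(\sigma^{r+1}\mu^{\theta'}\big)^n\to\infty.
$$
This contradiction completes the proof of Theorem \ref{sharp}. \qed

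\end{document}
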